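\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,body={160mm,230mm},centering]{geometry}

\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{hyp}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{\bf Quadratic BSDEs and PDEs in Hilbert spaces\\ without BMO martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Briand and Confortola on mild solutions of Kolmogorov equations in Hilbert spaces with quadratic growth in the gradient. After a change of unknown due to Kobylanski, the weight of every linearized equation has a power greater than one which is, up to a deterministic factor, a supermartingale. Existence, uniqueness and differentiability all follow from this fact. Neither BMO martingales nor any previous result on quadratic BSDEs is used. We also show by an example that uniqueness has to be understood among bounded mild solutions.
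\end{abstract}

\section{Introduction}

Consider the real backward stochastic differential equation (BSDE)
\begin{equation}\label{bsde}
Y_s=\Phi(X_T)+\int_s^T F(r,X_r,Y_r,Z_r)\,dr-\int_s^T Z_r\,dW_r,\qquad 0\le s\le T,
\end{equation}
in which $W$ is a cylindrical Wiener process, $\Phi$ is bounded and $F$ may grow like $|z|^2$. The process $X=X^{t,x}$ lives in a Hilbert space $H$ and is the mild solution of
\begin{equation}\label{sde}
dX_s=AX_s\,ds+b(s,X_s)\,ds+\sigma(s,X_s)\,dW_s,\quad s\in[t,T],\qquad X_s=x,\quad s\le t.
\end{equation}
The nonlinear Feynman--Kac formula says that $u(t,x)=Y^{t,x}_t$ solves
\begin{equation}\label{pde}
\partial_tu+\mathcal L_tu+F(t,x,u,\sigma^*\nabla_xu)=0,\qquad u(T,\cdot)=\Phi,
\end{equation}
where $\mathcal L_t$ is the generator of $X$. To obtain a mild solution in this way one has to differentiate $u$ in $x$.

For Lipschitz generators, BSDEs were solved by Pardoux and Peng \cite{PP}, and equation \eqref{pde} by Fuhrman and Tessitore \cite{FT}. Bounded solutions of quadratic BSDEs are due to Kobylanski \cite{Kob} and to Lepeltier and San Mart\'{\i}n \cite{LSM}. Briand and Confortola \cite{BC} solved \eqref{pde} in the quadratic case. Their proof starts from the existence, uniqueness and stability theorems of \cite{Kob,LSM}, transposed to cylindrical noise. It then uses the reverse H\"older inequality for BMO martingales to build a theory of BSDEs with random Lipschitz constants, which contains the gradient equation. The finite dimensional differentiability results of \cite{AIR,IRR} also rest on BMO martingales. Later work in Hilbert spaces, such as \cite{MR,Mas}, admits other data but assumes that $\sigma$ does not depend on $x$.

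Our aim is to prove the theorem of \cite{BC}, under the same assumptions, by elementary means. The idea is the following. A difference of two solutions of \eqref{bsde} solves a linear BSDE with generator $aU+\la\beta,V\ra+f$, and is therefore a conditional expectation weighted by
$$
\Gamma_s=\exp\Big(\int_0^s\beta_r\,dW_r+\int_0^s\big(a_r-\tfrac12|\beta_r|^2\big)dr\Big).
$$
What is needed is a moment of $\Gamma$ of order greater than one. When $F=|z|^2/2$, for instance, $a=0$ and $\beta$ is of the size of $Z$, and this moment is what the reverse H\"older inequality provides. If, however, $Y$ is first replaced by $\varphi(Y)$ for a suitable convex function $\varphi$, then $a$ becomes so negative that
\begin{equation}\label{str}
a+\kappa|\beta|^2\le c
\end{equation}
for some constants $\kappa>0$ and $c\ge0$. In that case $e^{-qcs}\Gamma_s^q$ is visibly a supermartingale for $q=1+2\kappa$.

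The change of unknown and condition \eqref{str} come from Kobylanski's uniqueness proof \cite{Kob}, which adapts an argument of Barles and Murat \cite{BM}. Our contribution is to observe that they suffice for the whole theorem. The weighted formula for linear BSDEs is classical \cite{EPQ}, and estimates governed by $a+\kappa|\beta|^2$ appear in the theory of monotone BSDEs \cite{PR,LF,ZLHF}. We obtain existence by truncating $F$ and bounding $Z$ uniformly, in the manner of Richou \cite{Ric} and Briand and Elie \cite{BE}. Besides It\^o calculus, we quote only the solvability of Lipschitz BSDEs and facts about the forward equation (Proposition~\ref{forward}).

One point of the statement needs care. The definition of a mild solution in \cite{BC} (we refer throughout to the arXiv version) does not require boundedness. The uniqueness proof there appeals to uniqueness of the bounded solution of \eqref{bsde}, and the theorem is quoted for bounded mild solutions in \cite{Mas}. We prove it in this form, and we show in Proposition~\ref{counter} that uniqueness is false if unbounded mild solutions are admitted.

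Section~\ref{s2} fixes notation and Section~\ref{s3} treats linear BSDEs satisfying \eqref{str}. In Section~\ref{s4} we solve and differentiate the forward-backward system. The theorem and the counterexample are in Section~\ref{s5}.

\section{Notations}\label{s2}

\subsection{Vector spaces and stochastic processes}

The spaces $H$ and $\Xi$ are real separable Hilbert spaces, identified with their duals. The process $W$ is a cylindrical Wiener process in $\Xi$, and $(\F_s)_{s\le T}$ is its augmented filtration. Every martingale of this filtration is a constant plus a stochastic integral against $W$.

We write $U_*=\sup_s|U_s|$. For $p\ge1$, $\cS^p$ is the space of continuous adapted processes (real or $H$-valued) and $\M^p$ the space of predictable $\Xi$-valued processes for which, respectively,
$$
\|U\|_{\cS^p}=\|U_*\|_p<\infty,\qquad \|V\|_{\M^p}=\Big\|\Big(\int_0^T|V_s|^2ds\Big)^{1/2}\Big\|_p<\infty .
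$$
We set $\K^p=\cS^p\times\M^p$, with the sum norm, and $\K=\bigcap_p\K^p$. In a solution $(Y,Z)$ of a BSDE, $Y$ is continuous and adapted, and $|Z|^2$ and the generator are a.s.\ integrable in time. The solution is called \emph{bounded} if $Y$ is bounded. Everything below applies on subintervals $[s,T]$ as well.

\subsection{The class $\G$}

A map $G$ between Banach spaces is of class $\G^1$ if it is continuous and G\^ateaux differentiable, and $x\mapsto\nabla G(x)h$ is continuous for each $h$. The map $(x,h)\mapsto \nabla G(x)h$ is then jointly continuous, the chain rule holds, and
$$
G(x+h)-G(x)=\int_0^1\nabla G(x+\theta h)h\,d\theta ;
$$
see \cite[Section 2]{FT}. On a product space it is equivalent to impose these conditions on the partial derivatives, as is done in \cite{BC}. A function of $(t,x)$ is of class $\G^{0,1}$ if it is continuous and G\^ateaux differentiable in $x$, and $(t,x)\mapsto\nabla_xG(t,x)h$ is continuous for each $h$.

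\section{Linear BSDEs with a structure condition}\label{s3}

The first lemma is the usual bound for the martingale part; compare \cite{BDHPS}.

\begin{lem}\label{y2z}
Let $p\ge2$ and let $U\in\cS^p$ satisfy $dU=-k\,ds+V\,dW$. If $2Uk\le\ell+\frac12|V|^2$ for some process $\ell\ge0$, then
$$
\|V\|_{\M^p}\le K_p\Big(\|U\|_{\cS^p}+\Big\|\Big(\int_0^T\ell_s\,ds\Big)^{1/2}\Big\|_p\Big),
$$
where $K_p$ depends only on $p$.
\end{lem}

\begin{proof}
Let $\tau\le T$ be a stopping time with $m=\|V\ind_{[0,\tau]}\|_{\M^p}<\infty$. It\^o's formula for $U^2$ gives
$$
\frac12\int_0^\tau|V_s|^2ds\le U_*^2+\int_0^T\ell_s\,ds+2\Big|\int_0^\tau U_sV_s\,dW_s\Big| .
$$
By the Burkholder--Davis--Gundy and Cauchy--Schwarz inequalities, the last term has $L^{p/2}$ norm at most $K_p\|U\|_{\cS^p}\,m$. Take $L^{p/2}$ norms, solve the resulting quadratic inequality for $m$, and let $\tau\uparrow T$.
\end{proof}

\begin{lem}\label{linear}
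Let $a,\beta,f$ be predictable and let $\xi$ be $\F_T$-measurable. Suppose that \eqref{str} holds, and that $\int_0^T(|a_s|+|\beta_s|^2)ds$ and $\eta=|\xi|+\int_0^T|f_s|ds$ have moments of all orders. Then
\begin{equation}\label{lin}
U_t=\xi+\int_t^T\big(a_sU_s+\la\beta_s,V_s\ra+f_s\big)ds-\int_t^TV_s\,dW_s
\end{equation}
has exactly one solution in $\K$. For $p\ge p_0:=2+1/\kappa$,
\begin{equation}\label{est}
\|(U,V)\|_{\K^p}\le K_p\big(1+\|\beta\|_{\M^{2p}}\big)\|\eta\|_{2p},
\end{equation}
where $K_p$ depends only on $p,\kappa,c,T$.
\end{lem}

\begin{proof}
Let $\Gamma$ be as in the introduction and let $q=1+2\kappa$. Writing $\mathcal E$ for the stochastic exponential, we have
$$
\Gamma_s^q=\mathcal E\Big(q\int_0^\cdot\beta\,dW\Big)_s\exp\Big(q\int_0^s(a_r+\kappa|\beta_r|^2)\,dr\Big).
$$
Hence $N_s=e^{-qcs}\Gamma_s^q$ is a positive supermartingale, and $\PP(\sup_{s\ge t}N_s/N_t>z\mid\F_t)\le1/z$ for $z>0$. Since $1+\kappa<q$, this yields
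\begin{equation}\label{weight}
\E\Big[\sup_{s\ge t}(\Gamma_s/\Gamma_t)^{1+\kappa}\,\Big|\,\F_t\Big]\le K .
\end{equation}

By It\^o's formula, a pair $(U,V)$ solves \eqref{lin} if and only if
\begin{equation}\label{prod}
U_T=\xi,\qquad d(\Gamma U)+\Gamma f\,ds=\Gamma(V+U\beta)\,dW .
\end{equation}
For a solution in $\K$, the local martingale $\Gamma U+\int_0^\cdot\Gamma f\,ds$ is dominated by $\Gamma_*(U_*+\eta)$, which is integrable by \eqref{weight}. Therefore
\begin{equation}\label{formula}
U_t=\Gamma_t^{-1}\,\E\Big[\Gamma_T\xi+\int_t^T\Gamma_sf_s\,ds\,\Big|\,\F_t\Big],
\end{equation}
which proves uniqueness. Conversely, define $U$ by \eqref{formula}. Then $\Gamma U+\int_0^\cdot\Gamma f\,ds$ is a martingale, and its integral representation defines a process $V$ satisfying \eqref{prod}.

With $r=1+1/\kappa$, H\"older's inequality and \eqref{weight} give $|U_t|\le K\,\E[\eta^r\mid\F_t]^{1/r}$. By Doob's inequality, $\|U\|_{\cS^p}\le K_p\|\eta\|_p$ for all $p>r$. Finally, Lemma~\ref{y2z} applies with $\ell=2(c+|\beta|^2)U^2+2|Uf|$, and gives \eqref{est}.
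\end{proof}

\section{The forward-backward system}\label{s4}

The two assumptions below are those of \cite{BC}.

\begin{hyp}\label{A1}
The operator $A$ generates a strongly continuous semigroup on $H$. The maps $b:[0,T]\times H\to H$ and $\sigma:[0,T]\times H\to L(\Xi,H)$ are such that $b$ and $\sigma v$, $v\in\Xi$, are measurable. There are $L>0$ and $\gamma\in[0,1/2)$ such that, for all $s>0$ and all $t,x,y$,
\begin{gather*}
|b(t,x)|+|\sigma(t,x)|_{L(\Xi,H)}\le L(1+|x|),\qquad |b(t,x)-b(t,y)|\le L|x-y|,\\
|e^{sA}\sigma(t,x)|_{L_2}\le Ls^{-\gamma}(1+|x|),\qquad
|e^{sA}(\sigma(t,x)-\sigma(t,y))|_{L_2}\le Ls^{-\gamma}|x-y|,
\end{gather*}
where $L_2=L_2(\Xi,H)$ is the space of Hilbert--Schmidt operators. Moreover $b(t,\cdot)\in\G^1(H;H)$ and $e^{sA}\sigma(t,\cdot)\in\G^1(H;L_2)$.
\end{hyp}

\begin{hyp}\label{A2}
The function $F:[0,T]\times H\times\R\times\Xi\to\R$ is measurable, and $F(s,\cdot)$ and $\Phi:H\to\R$ are of class $\G^1$. For some $C>0$, $n\ge0$ and $\alpha\in(0,1)$,
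\begin{gather*}
|\Phi|\le C,\qquad|\nabla\Phi|\le C(1+|x|^n),\qquad |F|\le C(1+|y|+|z|^2),\\
|\nabla_xF|\le C(1+|x|^n+|z|^2),\qquad|\partial_yF|\le C(1+|z|)^{2\alpha},\qquad|\nabla_zF|\le C(1+|z|).
\end{gather*}
\end{hyp}

Both assumptions are in force from now on. The constants $K$ and $K_p$ may change from line to line. They depend on $F$ and $\Phi$ \emph{only through $C,n,\alpha$}, and they do not depend on $(t,x)$.

We recall what is needed about the forward equation; see \cite[Section 3 and Lemma 6.3]{FT} and, for the standard facts in (ii), also \cite{DPZ}.

\begin{prop}\label{forward}
Let $p\ge2$.
\begin{itemize}
\item[(i)] Equation \eqref{sde} has a unique mild solution $X^{t,x}$. It is a Markov process, adapted to the increments of $W$ after time $t$. The map $(t,x)\mapsto X^{t,x}\in\cS^p$ is of class $\G^{0,1}$, and
$$
\|X^{t,x}\|_{\cS^p}\le K_p(1+|x|),\qquad\|\nabla_xX^{t,x}h\|_{\cS^p}\le K_p|h|.
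$$
\item[(ii)] The equation can be started at time $s$ from any $\chi\in L^p(\F_s;H)$, and its unique solution $X^{s,\chi}\in\cS^p$ depends continuously on $\chi$. For $s\ge t$ and $\chi=X^{t,x}_s$, it coincides with $X^{t,x}$ on $[s,T]$.
\item[(iii)] Let $v:[0,T]\times H\to\R$ be of class $\G^{0,1}$, with $\nabla_xv$ of polynomial growth uniformly in $t$. On $[t,T)$, the joint quadratic variation of $v(s,X_s^{t,x})$ and $\la W_s,e\ra$, $e\in\Xi$, has density $\la\sigma^*\nabla_xv(s,X_s^{t,x}),e\ra$. Thus, if $dv(s,X^{t,x}_s)=-k_s\,ds+Z_s\,dW_s$, then $Z_s=\sigma^*\nabla_xv(s,X^{t,x}_s)$ for a.e.\ $s\in[t,T]$, a.s.
\end{itemize}
\end{prop}

In the next three lemmas, $X$ may be any $H$-valued process in $\bigcap_p\cS^p$. The bound on $Y$ is obtained as in \cite{BH}.

\begin{lem}\label{apriori}
Every bounded solution of \eqref{bsde} satisfies $|Y|\le M:=(1+C)e^{CT}$ and $\|Z\|_{\M^p}\le K_p$ for all $p\ge 2$.
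\end{lem}

\begin{proof}
Let $R_s=e^{Cs}(1+|Y_s|)$. By Tanaka's formula, the finite variation part of $dR$ is at least $-Ce^{Cs}|Z|^2ds$, while $d\la R\ra=e^{2Cs}|Z|^2ds$. So $e^{2CR}$ is a bounded local submartingale, hence a submartingale, and $R_T\le M$ implies $R\le M$.

Next, $U=e^{2CY}$ satisfies $dU=-k\,ds+2CUZ\,dW$ with $k=2CU(F-C|Z|^2)\le K$. As $U$ lies between two positive constants, Lemma~\ref{y2z} applies with a constant $\ell$.
\end{proof}

We now change the unknown. For $|y|\le M$ we have $|F-\la\nabla_zF,z\ra|\le C_1(1+|z|^2)$, where $C_1=C(M+3)$. Set
$$
\lambda=2C_1+3,\qquad\rho(y)=e^{\lambda(y-M)},\qquad\varphi(y)=\int_0^ye^{\rho(r)/\lambda}\,dr .
$$
Then $\varphi$ is a smooth diffeomorphism of $\R$, with $\varphi'\ge1$ and $\varphi''=\rho\varphi'$. We write $\bar y=\varphi(y)$ and $\bar z=\varphi'(y)z$, and use the same notation for processes. By It\^o's formula, $(\bar Y,\bar Z)$ solves the BSDE with terminal value $\Psi(X_T)$, where $\Psi=\varphi\circ\Phi$, and generator
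$$
g(s,x,\bar y,\bar z)=\varphi'(y)\Big(F(s,x,y,z)-\tfrac12\rho(y)|z|^2\Big).
$$
Both $\Psi$ and $g(s,\cdot)$ are of class $\G^1$.

\begin{lem}\label{structure}
There are $\kappa>0$ and $c\ge0$, depending only on $C,\alpha,T$, such that for $\bar y$ in the interval $I=\varphi([-M,M])$,
$$
\partial_{\bar y}g+\kappa|\nabla_{\bar z}g|^2\le c,\qquad
|\partial_{\bar y}g|+|\nabla_{\bar z}g|^2\le K(1+|\bar z|^2),\qquad
|\nabla_xg|\le K(1+|x|^n+|\bar z|^2).
$$
\end{lem}

\begin{proof}
At fixed $\bar z$ we have $dz/dy=-\rho z$. Hence $\nabla_xg=\varphi'\nabla_xF$, $\nabla_{\bar z}g=\nabla_zF-\rho z$, and
$$
\partial_{\bar y}g=\partial_yF+\rho\,\big(F-\la\nabla_zF,z\ra\big)+\tfrac12\rho(\rho-\lambda)|z|^2 .
$$
For $|y|\le M$ we have $\rho_0:=e^{-2\lambda M}\le\rho\le1$, and the last two bounds follow. By the choice of $\lambda$,
$$
\partial_{\bar y}g\le C(1+|z|)^{2\alpha}+C_1-\rho_0|z|^2,\qquad|\nabla_{\bar z}g|^2\le2(C+1)^2(1+|z|^2).
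$$
Since $\alpha<1$, the first bound holds with $\kappa=\rho_0/(4(C+1)^2)$.
\end{proof}

Let $F^0$ and $F^1$ satisfy Assumption~\ref{A2} with the same constants. For $i=0,1$, let $(Y^i,Z^i)$ be a bounded solution of \eqref{bsde} for $(F^i,X^i)$, and put $\Theta^i=(X^i,\bar Y^i,\bar Z^i)$. With $g$ built from $F^0$, define
\begin{equation}\label{coef}
(d_s,a_s,\beta_s)=\int_0^1\nabla g\big(s,(1-\theta)\Theta^0_s+\theta\Theta^1_s\big)\,d\theta,\qquad
\delta=\int_0^1\nabla\Psi\big((1-\theta)X^0_T+\theta X^1_T\big)\,d\theta,
\end{equation}
where $d,a,\beta$ are the components along $x,\bar y,\bar z$. Both $\bar Y^0$ and $\bar Y^1$ take values in $I$. So Lemma~\ref{structure} and Jensen's inequality show that $(a,\beta)$ satisfies \eqref{str}. Together with Lemma~\ref{apriori} they also give, for all $p\ge2$,
\begin{equation}\label{moments}
\|\beta\|_{\M^p}\le K_p,\qquad
\Big\||\delta|+\int_0^T(|d_s|+|a_s|)\,ds\Big\|_p\le K_p\Lambda_p,\qquad
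\Lambda_p:=\big\|1+(X^0_*)^n+(X^1_*)^n\big\|_p .
\end{equation}

\begin{lem}\label{stab}
The pair $(U,V)=(\bar Y^1-\bar Y^0,\bar Z^1-\bar Z^0)$ is the solution in $\K$ of \eqref{lin} with
$$
\xi=\la\delta,X^1_T-X^0_T\ra,\qquad f_s=\la d_s,X^1_s-X^0_s\ra+\varphi'(Y^1_s)\,\Delta_s,
$$
where $\Delta_s=(F^1-F^0)(s,X^1_s,Y^1_s,Z^1_s)$. For $p\ge p_0$,
\begin{equation}\label{stability}
\|(U,V)\|_{\K^p}\le K_p\Big(\Lambda_{4p}\,\|X^1-X^0\|_{\cS^{4p}}+\Big\|\int_0^T|\Delta_s|\,ds\Big\|_{2p}\Big).
\end{equation}
In particular, \eqref{bsde} has at most one bounded solution.
\end{lem}

\begin{proof}
Subtract the two transformed equations, then apply \eqref{est} and \eqref{moments}.
\end{proof}

We prove regularity before existence, because existence will be deduced from it. Say that $F$ is \emph{solvable} if, for every $(t,x)$, equation \eqref{bsde} with $X=X^{t,x}$ has a bounded solution $(Y^{t,x},Z^{t,x})$ such that, on $[0,t]$, $Y^{t,x}$ is deterministic and $Z^{t,x}=0$.

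\begin{prop}\label{reg}
Let $F$ be solvable and set $u(t,x)=Y^{t,x}_t$. Then $u$ is of class $\G^{0,1}$, with $|u|\le M$ and $|\nabla_xu(t,x)|\le K(1+|x|^n)$. Moreover, a.s.,
\begin{equation}\label{ident}
Y^{t,x}_s=u(s,X^{t,x}_s)\ \text{ for all }s\in[t,T],\qquad
Z^{t,x}_s=\sigma^*\nabla_xu(s,X^{t,x}_s)\ \text{ for a.e. }s\in[t,T].
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: differentiability.} Let $p\ge p_0$. We show that $(t,x)\mapsto(\bar Y^{t,x},\bar Z^{t,x})\in\K^p$ is of class $\G^{0,1}$. It is continuous by \eqref{stability}.

Fix $h\in H$. Given $\pi=(t,x,\ep)\in[0,T]\times H\times[-1,1]$, form the coefficients \eqref{coef} from the solutions starting at $(t,x)$ and $(t,x+\ep h)$, and put
$$
J=\int_0^1\nabla_xX^{t,x+\theta\ep h}h\,d\theta,\qquad\text{so that}\qquad X^{t,x+\ep h}-X^{t,x}=\ep J .
$$
Let $(U^\pi,V^\pi)\in\K$ solve \eqref{lin} with these $a,\beta$ and with $\xi=\la\delta,J_T\ra$, $f=\la d,J\ra$. By Lemma~\ref{stab} and uniqueness,
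$$
(\bar Y^{t,x+\ep h},\bar Z^{t,x+\ep h})-(\bar Y^{t,x},\bar Z^{t,x})=\ep\,(U^\pi,V^\pi).
$$
When $\ep=0$, the pair $(U^\pi,V^\pi)$ is linear in $h$, and its norm is at most $K_p(1+|x|^n)|h|$ by \eqref{est} and \eqref{moments}. It therefore suffices to prove that $\pi\mapsto(U^\pi,V^\pi)\in\K^p$ is continuous. This gives both the existence and the continuity of the derivative.

Let $\pi_j\to\pi$, and mark with the index $j$ the objects attached to $\pi_j$. The pair $(U^j-U,V^j-V)$ solves \eqref{lin} with coefficients $(a^j,\beta^j)$, terminal value $\xi^j-\xi$ and source
$$
r^j=f^j-f+(a^j-a)U+\la\beta^j-\beta,V\ra .
$$
By \eqref{est}, we need $\eta^j=|\xi^j-\xi|+\int_0^T|r^j_s|\,ds$ to tend to $0$ in $L^{2p}$. By \eqref{moments}, this sequence is bounded in every $L^m$, $m<\infty$. So it is enough that every subsequence has a further subsequence tending to $0$ a.s.

Choose one along which the distances from $\Theta^{0,j}$, $\Theta^{1,j}$ and $J^j$ to their limits, in $\cS^2\times\K^2$ and in $\cS^2$, are summable. Then, for almost every $\omega$, the components $X$, $\bar Y$ and $J$ converge uniformly in time. The components $\bar Z$ converge for a.e.\ $s$ and are dominated by some $w\in L^2(0,T)$. Since $\Psi$ and $g(s,\cdot)$ are of class $\G^1$, we get $\xi^j\to\xi$ and $r^j_s\to0$ for a.e.\ $s$. (Here $\beta^j_s$ converges only weakly, but it is paired with the fixed vector $V_s$.) By Lemma~\ref{structure}, $|r^j|$ is bounded by a multiple of $1+w^2+|V|^2$ which does not depend on $j$. Dominated convergence gives $\eta^j\to0$.

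Finally, $u(t,x)=\varphi^{-1}(\E\,\bar Y^{t,x}_t)$, and the map $(t,U)\mapsto\E\,U_t$ is continuous on $[0,T]\times\cS^p$ and linear in $U$. Hence $u$ is of class $\G^{0,1}$ and satisfies the stated bounds.

\smallskip
\emph{Step 2: identification.} Fix $s\in[t,T]$, and let $\chi$ be $\F_s$-measurable with finitely many values $x_i$. Then $\sum_i\ind_{\{\chi=x_i\}}(Y^{s,x_i},Z^{s,x_i})$ is a bounded solution of \eqref{bsde} on $[s,T]$ for $X=X^{s,\chi}$, and its first component equals $u(s,\chi)$ at time $s$. Let $\chi\to X^{t,x}_s$ in every $L^m$. By Proposition~\ref{forward}(ii) and \eqref{stability}, $u(s,\chi)\to Y^{t,x}_s$ in probability. As $u$ and the paths are continuous, this proves the first identity in \eqref{ident}. The second follows from Proposition~\ref{forward}(iii).
\end{proof}

\begin{prop}\label{exist}
Every $F$ satisfying Assumption~\ref{A2} is solvable.
\end{prop}

\begin{proof}
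Let $\vartheta$ be a bounded smooth function on $[0,\infty)$ with $0\le\vartheta'\le1$ and $\vartheta(r)=r$ for $r\le1$. For $k\ge1$ set
$$
\Pi_k(z)=k\,\vartheta(|z|/k)\,z/|z|,\quad\Pi_k(0)=0,\qquad F_k(s,x,y,z)=F(s,x,y,\Pi_k(z)).
$$
The map $\Pi_k$ is smooth, bounded and $1$-Lipschitz, and it is the identity on $\{|z|\le k\}$. So $F_k$ satisfies Assumption~\ref{A2} with the same constants as $F$, and it is uniformly Lipschitz in $(y,z)$.

A BSDE with a uniformly Lipschitz generator has a unique solution in $\K^2$, and this solution is bounded when the terminal value and the generator at $(y,z)=(0,0)$ are bounded \cite{PP,EPQ}; see \cite[Section 4]{FT} for cylindrical noise. We apply this on $[t,T]$, in the filtration of the increments of $W$ after $t$. The value at time $t$ is then deterministic, and we extend the solution to $[0,t]$ by solving an ordinary differential equation, with $Z=0$. Thus $F_k$ is solvable.

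Fix $(t,x)$, write $X=X^{t,x}$, and let $(Y^k,Z^k)$ be the solution for $F_k$. Proposition~\ref{reg} and the linear growth of $\sigma$ give, uniformly in $k$,
$$
|Y^k|\le M,\qquad|Z^k|\le\zeta:=K(1+X_*^{n+1}),
$$
and $\zeta$ has moments of all orders. For $m\ge k$,
$$
|F_m-F_k|(s,X_s,Y^m_s,Z^m_s)\le2C(1+M+\zeta^2)\ind_{\{\zeta>k\}} .
$$
By \eqref{stability}, $(\bar Y^k,\bar Z^k)$ is a Cauchy sequence in every $\K^p$. Along a subsequence, therefore, $Y^k\to Y$ uniformly in time a.s., and $Z^k\to Z$ almost everywhere, hence in $\M^2$ by domination. As soon as $k\ge\zeta$, the generator $F_k(s,X_s,Y^k_s,Z^k_s)$ equals $F(s,X_s,Y^k_s,Z^k_s)$, and it is bounded by $C(1+M+\zeta^2)$. Dominated convergence shows that $(Y,Z)$ solves \eqref{bsde}. The bound on $Y$ and the conditions on $[0,t]$ pass to the limit.
\end{proof}

\begin{rem}
Step 1 above also gives the regularity of $(Y,Z)$ proved in \cite[Proposition 4.2]{BC}. Let $\psi$ be a smooth compactly supported function equal to $\varphi^{-1}$ near $I$. By Taylor's formula and H\"older's inequality, $(\bar Y,\bar Z)\mapsto(\psi(\bar Y),\psi'(\bar Y)\bar Z)$ is continuously differentiable from $\K^{3p}$ to $\K^p$. So $(t,x)\mapsto(Y^{t,x},Z^{t,x})\in\K^p$ is of class $\G^{0,1}$ for every $p$, with derivative bounded by $K_p(1+|x|^n)$.
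\end{rem}

\section{Application to nonlinear PDEs}\label{s5}

In equation \eqref{pde}, $\mathcal L_t$ is the formal operator
$$
\mathcal L_t\phi(x)=\tfrac12\,\mathrm{Trace}\big(\sigma\sigma^*(t,x)\nabla^2\phi(x)\big)+\la Ax+b(t,x),\nabla\phi(x)\ra .
$$
Let $P_{t,s}[\phi](x)=\E\,\phi(X^{t,x}_s)$ for measurable $\phi$ of polynomial growth.

\begin{df}[\cite{FT,BC}]\label{mild}
A \emph{mild solution} of \eqref{pde} is a function $u:[0,T]\times H\to\R$ of class $\G^{0,1}$ such that $\nabla_xu$ has polynomial growth in $x$, uniformly in $t$, and for all $(t,x)$,
\begin{equation}\label{duhamel}
u(t,x)=P_{t,T}[\Phi](x)+\int_t^TP_{t,s}\big[F\big(s,\cdot,u(s,\cdot),\sigma^*\nabla_xu(s,\cdot)\big)\big](x)\,ds .
\end{equation}
\end{df}

\begin{thm}[Briand and Confortola {\cite[Theorem 5.3]{BC}}]\label{main}
Under Assumptions~\ref{A1} and~\ref{A2}, equation \eqref{bsde} with $X=X^{t,x}$ has a unique bounded solution $(Y^{t,x},Z^{t,x})$ for each $(t,x)$. The function
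$$
u(t,x)=Y^{t,x}_t
$$
is the unique bounded mild solution of \eqref{pde}. Almost surely, $Y^{t,x}_s=u(s,X^{t,x}_s)$ for all $s\in[t,T]$, and $Z^{t,x}_s=\sigma(s,X^{t,x}_s)^*\nabla_xu(s,X^{t,x}_s)$ for a.e.\ $s\in[t,T]$.
\end{thm}

\begin{proof}
\emph{(a) Existence.} Lemma~\ref{stab} and Propositions~\ref{reg} and~\ref{exist} give the bounded solution, its uniqueness, the regularity of $u$ and the identities \eqref{ident}. Since $Z^{t,x}\in\M^2$, the stochastic integral in \eqref{bsde} has mean zero. Taking expectations at $s=t$ and inserting \eqref{ident} gives \eqref{duhamel}.

\smallskip
\emph{(b) Uniqueness.} We argue as in \cite{FT,BC}. Let $v$ be a bounded mild solution, let $X=X^{t,x}$, and put $k_s=F(s,X_s,v(s,X_s),\sigma^*\nabla_xv(s,X_s))$. This process is bounded by a polynomial in $X_*$. By \eqref{duhamel} and the Markov property of $X$,
$$
v(s,X_s)+\int_t^sk_r\,dr=\E\Big[\Phi(X_T)+\int_t^Tk_r\,dr\,\Big|\,\F_s\Big],\qquad s\in[t,T].
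$$
The right-hand side is a square integrable martingale, so $dv(s,X_s)=-k_s\,ds+\tilde Z_s\,dW_s$ for some $\tilde Z\in\M^2$. By Proposition~\ref{forward}(iii), $\tilde Z_s=\sigma^*\nabla_xv(s,X_s)$. Hence $(v(\cdot,X),\tilde Z)$ is a bounded solution of \eqref{bsde} on $[t,T]$, and Lemma~\ref{stab} gives $v(t,x)=Y^{t,x}_t$.
\end{proof}

\begin{rem}
The submartingale argument of Lemma~\ref{apriori} needs only that $\exp(2Ce^{CT}Y_*)$ be integrable. So $u$ is also the only mild solution $v$ for which $\exp(2Ce^{CT}\sup_{s\ge t}|v(s,X^{t,x}_s)|)$ is integrable for all $(t,x)$.
\end{rem}

Some restriction of this kind is necessary, even for the stochastic heat equation.

\begin{prop}\label{counter}
Let $H=\Xi$ have an orthonormal basis $(e_k)_{k\ge1}$, and take
$$
Ae_k=-k^2e_k,\qquad b=0,\qquad\sigma=\mathrm{Id},\qquad F=\tfrac12|z|^2,\qquad\Phi=0 .
$$
Then Assumptions~\ref{A1} and~\ref{A2} hold, and besides $0$ there is a second, unbounded, mild solution in the sense of Definition~\ref{mild}.
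\end{prop}

\begin{proof}
Comparison with an integral gives $\sum_kk^je^{-2k^2\tau}\asymp\tau^{-(j+1)/2}$ for $0<\tau\le T$ and each $j\ge0$. For $j=0$ the upper bound holds for all $\tau>0$, so Assumption~\ref{A1} is satisfied with $\gamma=1/4$. Assumption~\ref{A2} is clear. For $t<T$, put
$$
l(t)=\sum_kk^2e^{-k^2(T-t)}e_k,\qquad m(t)=\frac14\sum_kk^2e^{-2k^2(T-t)},\qquad w(t,x)=\la l(t),x\ra-m(t).
$$
Define $u=\log(1+e^w)$ for $t<T$, and $u(T,\cdot)=0$. For $t<T$, the function $u(t,\cdot)$ is unbounded and $\nabla_xu=l\,e^w/(1+e^w)$.

We have $|l(t)|\asymp(T-t)^{-5/4}$ and $m(t)\asymp(T-t)^{-3/2}$, so $m\ge2\nu|l|^{6/5}$ for some $\nu>0$. If $|x|\le\nu|l|^{1/5}$, then $w\le-\nu|l|^{6/5}$, and
$$
u+|\nabla_xu|\le(1+|l|)\exp(-\nu|l|^{6/5}).
$$
The right-hand side is bounded and tends to $0$ as $t\to T$. If $|x|>\nu|l|^{1/5}$, then $|\nabla_xu|\le|l|\le(|x|/\nu)^5$ and $u\le\log2+|x|^6/\nu^5$. Every bounded set of $x$ falls under the first case when $t$ is close to $T$. Hence $u$ and $\nabla_xu$ are continuous on $[0,T]\times H$ and have polynomial growth, uniformly in $t$.

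It remains to check \eqref{duhamel}. Here $X_s=e^{(s-t)A}x+\int_t^se^{(s-r)A}dW_r$. Since $e^{(s-r)A}l(s)=l(r)$ and $m'=|l|^2/2$, we have, for $t\le s<T$,
$$
w(s,X_s)=w(t,x)+\int_t^sl(r)\,dW_r-\frac12\int_t^s|l(r)|^2dr .
$$
It\^o's formula for the function $\log(1+e^w)$ then gives
$$
du(s,X_s)=\nabla_xu(s,X_s)\,dW_s-\tfrac12|\nabla_xu(s,X_s)|^2ds .
$$
Take expectations and let $s\uparrow T$. All terms are dominated by polynomials in $X_*$, so
$$
u(t,x)=\frac12\,\E\int_t^T|\nabla_xu(s,X_s)|^2ds,
$$
which is \eqref{duhamel}.
\end{proof}

\end{document}
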